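\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\title{Global Existence and Instability at the Critical Density for a Quasilinear Hyperbolic-Parabolic Model of Vasculogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hyperbolic-parabolic model of vasculogenesis in $\R^n$, $n\ge1$, near a constant state of density $\rb$. Small perturbations are known to give global smooth solutions when $bP'(\rb)>a\mu\rb$. We settle the critical case $bP'(\rb)=a\mu\rb$: for every smooth pressure and every $p\in[1,2]$ we give a necessary and sufficient condition for stability under small perturbations in $H^s\cap L^p$. For a generic pressure the condition is $p\le n/2$. We also find the optimal decay rate for integrable data and, in the unstable cases, a bound for the time at which the solution leaves a fixed neighborhood of the constant state.
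\end{abstract}

\section{Introduction}
The subject of this paper is the Cauchy problem for the model of blood vessel formation introduced by Gamba et al.\ \cite{Ga},
\begin{equation}\label{model}
\left\{
\begin{array}{l}
\partial_t\rho+\nabla\cdot(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla P(\rho)=-\alpha\rho u+\mu\rho\nabla\phi,\\[1mm]
\partial_t\phi=D\Delta\phi+a\rho-b\phi,
\end{array}\right.
\qquad x\in\R^n .
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$ of endothelial cells, and the concentration $\phi$ of the chemical that attracts them. The constants $\alpha,\mu,D,a,b$ are positive, and $P\in C^\infty(0,\infty)$. Each $\rb>0$ gives an equilibrium $(\rb,0,\frac ab\rb)$, whose stability depends on the \emph{effective pressure}
\[
Q(\rho):=P(\rho)-\frac{a\mu}{2b}\rho^2 .
\]

Di Russo and Sepe \cite{DS} obtained global smooth solutions, with decay rates, for small $H^s$ perturbations of a sufficiently small constant state. Later work replaced the smallness of $\rb$ by the condition $Q'(\rb)>0$, which had appeared in the linear analysis of Kowalczyk et al.\ \cite{KGP}. Under this condition, Liu, Peng and Wang \cite{LPW} proved global existence and convergence to diffusion waves in $\R^3$, and Crin-Barat, He and Shou \cite{CHS} proved global existence and optimal decay in critical Besov spaces in all dimensions. Chen, Wang and Wu \cite{CWW} showed in $\R^3$ that the state is nonlinearly unstable if $Q'(\rb)<0$. (In particular, the smallness of $\rb$ in \cite{DS} has to be understood relative to $P'(\rb)$.)

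These results leave out the critical case $Q'(\rb)=0$, which to our knowledge has remained open for \eqref{model}. The corresponding question for the semilinear Keller-Segel system was taken up recently. Miyake, Wakui and Yamada \cite{MWY} proved asymptotic stability of the critical state of the parabolic-elliptic system for $n\ge3$. Ahn, Kim and Kim \cite{AKK} proved a stability result that includes the critical state of the fully parabolic system, with decay rates half those of the heat equation. In contrast with those systems, \eqref{model} is quasilinear and does not regularize the density.

We extend the global existence theorem to the critical case, and we show that the extension cannot be pushed further in the scale $H^s\cap L^p$. Let $Q'$ have a zero of order $k\in\{1,2,\dots,\infty\}$ at $\rb$, and let $1\le p\le2$. Theorems \ref{global} and \ref{unstable} show that
\begin{quote}
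\emph{the constant state is stable under small perturbations in $H^s\cap L^p$ if and only if $p\le nk/2$ or $Q'\ge0$ near $\rb$.}
\end{quote}
In the generic case $k=1$, smallness in $H^s$ alone is therefore enough exactly when $n\ge4$. One needs $p\le3/2$ if $n=3$, and $p=1$ if $n=2$. If $n=1$ the state is unstable for every $p$. For $n\ge2$, the size of the admissible data is moreover uniform as $Q'(\rb)\downarrow0$. For a fixed state with $Q'(\rb)>0$ we claim nothing new, and there \cite{CHS} allows rougher data.

Let us outline the method. At the critical density the linearized system dissipates $\Delta\rho$ but not $\nabla\rho$, so the usual energy estimates do not close. We start instead from two exact identities. The first is the known free energy balance \cite{CS,BCR}. The second is a nonlinear version of a Fourier identity in \cite{LPW}, in the spirit of the entropy of Bresch and Desjardins \cite{BD}. Combined with a high order estimate of classical type \cite{SK,HN,Yo}, they leave a single term without sign. We control this term by a negative Besov norm of the density. Interpolation with negative norms is a known route to decay rates \cite{GW,SS}; here it is needed for existence itself. The endpoint $p=nk/2$ is reached through a weak $L^4$ bound in time for the typical frequency of the solution.

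In the unstable cases there is no growing linear mode. We adapt the concavity method of Levine \cite{Le}; negative energy is a classical cause of blow-up for Cahn-Hilliard equations \cite{EZ}. A second multiplier deals with the lack of sign of the potential energy, and we conclude by a test function argument as in \cite{MP}.

Section 2 explains where the exponent $nk/2$ comes from. Section 3 contains the two identities and the linear analysis. Global existence is proved in Section 4, and Section 5 treats decay and instability.

\section{Modeling Background}
In \eqref{model} the cells release a chemical and move up its gradient, while pressure opposes crowding and the substrate exerts friction. On long scales $\phi$ is close to $\frac ab\rho$, and the chemotactic force acts as a negative pressure $-\frac{a\mu}{2b}\rho^2$. A zero of $Q'$ is thus a density at which attraction and pressure balance. For $P(\rho)=\rho^\gamma$ with $\gamma\ge1$, $\gamma\ne2$, there is exactly one such density. It has $k=1$, because $Q''=(\gamma-2)a\mu/b$ there.

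The following formal computation is only a guide and is not used in the proofs. Neglecting inertia and using $\phi\approx\frac ab\rho+\frac{aD}{b^2}\Delta\rho$, one finds for $\sigma=\rho-\rb$ the Cahn-Hilliard equation
\[
\alpha\,\partial_t\sigma+\frac{a\mu D\rb}{b^2}\Delta^2\sigma=\frac{Q^{(k+1)}(\rb)}{(k+1)!}\,\Delta(\sigma^{k+1}).
\]
It is invariant under $\sigma\mapsto L^{-2/k}\sigma(x/L,t/L^4)$. As $L\to\infty$, this scaling makes the $L^p$ norm small precisely when $p>nk/2$. For such $p$, a small norm does not exclude wide and shallow perturbations in which attraction wins.

\section{System Properties}
Throughout the paper $s>[n/2]+1$ is an integer, so that $s\ge2$ and $H^s\subset W^{1,\infty}$. We always assume
\[
Q'(\rb)\ge0,
\]
which implies $P'(\rb)>0$. We write $\|\cdot\|$ for the $L^2$ norm, $\nabla^j$ for the tensor of derivatives of order $j$, and $\hat f$ for the unitary Fourier transform. Unless otherwise stated, the positive constants $c,C$ do not depend on time or on the solution. Set
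\[
\sigma=\rho-\rb,\qquad \psi=\phi-\frac ab\rb,\qquad U=(\sigma,u,\psi),\qquad w=\psi-\frac ab\sigma,
\]
\[
g(\sigma)=\int_0^\sigma\frac{Q'(\rb+y)}{\rb+y}\,dy,\qquad G(\sigma)=\int_0^\sigma g(y)\,dy,\qquad \pi=g(\sigma)-\mu w .
\]
Then \eqref{model} becomes
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\sigma_t+\nabla\cdot(\rho u)=0,\\[1mm]
u_t+u\cdot\nabla u+\alpha u+\nabla\pi=0,\\[1mm]
\psi_t=D\Delta\psi-bw,
\end{array}\right.
\qquad U(0)=U_0=(\sigma_0,u_0,\psi_0).
\end{equation}
Note that $\nabla\pi=e(\rho)\nabla\sigma-\mu\nabla\psi$, where $e(\rho)=P'(\rho)/\rho$. We shall often use the relations
\begin{equation}\label{rel}
\sigma=\frac ba(\psi-w),\qquad bw=D\Delta\psi-\psi_t .
\end{equation}

Fix $0<\eps_*<\min\{1,\rb/2\}$ such that $P'>0$ on $[\rb-2\eps_*,\rb+2\eps_*]$. The local theory of symmetric hyperbolic-parabolic systems \cite[Theorem 2.9]{Ka} gives the following. If $U_0\in H^s$ and $|\sigma_0|\le\eps_*$, then \eqref{sys} has a unique solution with
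\[
U\in C([0,T],H^s),\qquad \psi\in L^2([0,T],H^{s+1}),\qquad |\sigma|<2\eps_*,
\]
where $T>0$ depends only on an upper bound for $\|U_0\|_{H^s}$. All solutions below belong to this class. They can be continued as long as $|\sigma|\le\eps_*$ and the $H^s$ norm stays bounded.

\subsection{Two Entropy Identities}
Define
\begin{align*}
\cK&=\frac12\int\rho|u|^2+\frac{\mu}{2a}\left(b\|w\|^2+D\|\nabla\psi\|^2\right),\qquad \cF=\cK+\int G(\sigma),\\
\cG&=\alpha\int\Big(\rho\log\frac{\rho}{\rb}-\sigma\Big)+\int u\cdot\nabla\sigma+\frac\mu{2a}\|\nabla\psi\|^2 .
\end{align*}

\begin{lemma}
Every solution satisfies
\begin{gather}
\cF'+\alpha\int\rho|u|^2+\frac\mu a\|\psi_t\|^2=0,\label{idF}\\
\cG'+\int g'(\sigma)|\nabla\sigma|^2+\frac\mu a\left(b\|\nabla w\|^2+D\|\Delta\psi\|^2\right)=\sum_{i,j}\int\rho\,\partial_iu_j\,\partial_ju_i .\label{idG}
\end{gather}
\end{lemma}

\begin{proof}
The first two equations of \eqref{sys} give $\frac12\frac d{dt}\int\rho|u|^2+\alpha\int\rho|u|^2=-\int\pi\sigma_t$. By \eqref{rel},
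\[
-\mu\int w\sigma_t=\frac{\mu b}a\int ww_t-\frac\mu a\int(D\Delta\psi-\psi_t)\psi_t
=\frac\mu{2a}\frac d{dt}\left(b\|w\|^2+D\|\nabla\psi\|^2\right)+\frac\mu a\|\psi_t\|^2,
\]
which proves \eqref{idF}. Next, $\frac d{dt}\int(\rho\log(\rho/\rb)-\sigma)=\int u\cdot\nabla\sigma$, and
\[
\frac d{dt}\int u\cdot\nabla\sigma+\alpha\int u\cdot\nabla\sigma+\int\nabla\pi\cdot\nabla\sigma
=\int\rho\,\nabla\cdot(u\cdot\nabla u)-\int\rho u\cdot\nabla(\nabla\cdot u).
\]
The right-hand side is that of \eqref{idG}. To conclude, we use \eqref{rel} again:
\[
-\mu\int\nabla w\cdot\nabla\sigma=\frac{\mu b}a\|\nabla w\|^2+\frac\mu a\int(D\Delta\psi-\psi_t)\Delta\psi ,
\]
where $-\int\psi_t\Delta\psi=\frac12\frac d{dt}\|\nabla\psi\|^2$.
\end{proof}

\subsection{The Green Function at Low Frequencies}
The vector $Z=(\sigma,\rho u,\psi)$ solves
\begin{equation}\label{fourier}
\hat Z_t=\mathbb A(\xi)\hat Z+(0,\hat N,0),\qquad
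\mathbb A(\xi)=\begin{pmatrix}0&-i\xi^t&0\\-iP'(\rb)\xi&-\alpha I_n&i\mu\rb\xi\\a&0&-b-D|\xi|^2\end{pmatrix},
\end{equation}
where
\begin{equation}\label{N}
N=-\nabla\cdot(\rho u\otimes u)-\nabla q+\mu\nabla(\sigma w)-\mu w\nabla\sigma,\qquad q=Q(\rho)-Q(\rb)-Q'(\rb)\sigma .
\end{equation}

\begin{lemma}\label{green}
There is $r_0\in(0,1]$ such that, for $|\xi|\le r_0$, the matrix $\mathbb A(\xi)$ has a real eigenvalue $\lambda(\xi)$ with
\[
c|\xi|^4\le-\lambda(\xi)\le C\big(Q'(\rb)|\xi|^2+|\xi|^4\big),
\]
and
\[
|\hat\sigma(\xi,t)-e^{\lambda(\xi)t}\hat\sigma_0(\xi)|\le C|\xi||\hat Z_0(\xi)|+C|\xi|\int_0^te^{-c|\xi|^4(t-\tau)}|\hat N(\xi,\tau)|\,d\tau .
\]
\end{lemma}

\begin{proof}
The characteristic polynomial of $\mathbb A(\xi)$ is
\[
(z+\alpha)^{n-1}\left[(z^2+\alpha z+P'(\rb)|\xi|^2)(z+b+D|\xi|^2)-a\mu\rb|\xi|^2\right].
\]
At $\xi=0$ the root $0$ is simple, and the other roots are $-\alpha$ and $-b$. For small $\xi$ there is thus exactly one root $\lambda(\xi)$ near $0$. It is real, and the equation gives
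\[
(\alpha b+o(1))\lambda(\xi)=-bQ'(\rb)|\xi|^2-DP'(\rb)|\xi|^4 .
\]
Its spectral projector satisfies $\Pi(\xi)=\Pi(0)+O(|\xi|)$. Integrating the resolvent on a fixed contour in the left half-plane, we get $|e^{t\mathbb A}(I-\Pi)|\le Ce^{-ct}$. The row vector $\mathbf e=(1,0,\dots,0)$ satisfies $\mathbf e\mathbb A(0)=0$, so $\mathbf e\Pi(0)=\mathbf e$. Hence
\[
\mathbf e\,e^{t\mathbb A}=e^{\lambda t}\mathbf e\Pi+\mathbf e(I-\Pi)\,e^{t\mathbb A}(I-\Pi)=e^{\lambda t}\mathbf e+O\big(|\xi|e^{-c|\xi|^4t}\big).
\]
The claim follows from Duhamel's formula, since the source in \eqref{fourier} has zero first component.
\end{proof}

\section{The Global Existence of Smooth Solutions}
The dissipation which survives at the critical density is
\[
\cD=\|u\|_{H^s}^2+\|w\|^2+\|\Delta\sigma\|_{H^{s-2}}^2+\|\Delta\psi\|_{H^{s-2}}^2 .
\]
It satisfies
\begin{equation}\label{equiv}
c\|U\|_{H^s}^2\le\cD+\|\sigma\|^2\le C\|U\|_{H^s}^2 .
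\end{equation}

\begin{theorem}\label{global}
Let $n\ge1$, $s>[n/2]+1$, $Q'(\rb)\ge0$ and $p\in[1,2]$. Assume one of the following conditions:
\begin{description}
\item[(A)] $Q'\ge0$ in a neighborhood of $\rb$, and $p=2$;
\item[(B)] $Q'(\rho)-Q'(\rb)=O(|\rho-\rb|^k)$ as $\rho\to\rb$ for an integer $k\ge1$, and $p\le nk/2$.
\end{description}
Then there is $\delta>0$ such that, if $\delta_0:=\|U_0\|_{H^s}+\|U_0\|_{L^p}\le\delta$, problem \eqref{sys} has a unique global solution $U\in C([0,\infty),H^s)$. For every $t>0$,
\begin{equation}\label{main}
\|U(t)\|_{H^s}^2+\int_0^t\left(\cD+\|\nabla^{s+1}\psi\|^2\right)d\tau\le C\|U_0\|_{H^s}^2 .
\end{equation}
Moreover $\|U(t)\|_{W^{1,\infty}}\to0$ as $t\to\infty$.
\end{theorem}

\begin{rmk}
With $k=1$, condition (B) puts no restriction on $P$. In this case the proof uses only the sign of $Q'(\rb)$, upper and lower bounds for $\rb$, and local bounds for the derivatives of $P$. So, if $p\le n/2$, the constants $\delta$ and $C$ are uniform for $\rb$ in compact subsets of $\{\rho>0:Q'(\rho)\ge0\}$.
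\end{rmk}

In the next two subsections we consider a solution on $[0,T]$ such that
\begin{equation}\label{small}
\sup_{0\le t\le T}\|U(t)\|_{W^{1,\infty}}\le\eps\le\eps_* .
\end{equation}

\subsection{The $s$-order Energy Estimate}
We use the Moser inequalities \cite[Proposition 2.1]{Ma}. For $j\ge1$ and $F$ smooth,
\begin{align*}
\|\nabla^j(fh)\|&\le C\left(\|f\|_{L^\infty}\|\nabla^jh\|+\|h\|_{L^\infty}\|\nabla^jf\|\right),\\
\|[\nabla^j,f]h\|&\le C\left(\|\nabla f\|_{L^\infty}\|\nabla^{j-1}h\|+\|h\|_{L^\infty}\|\nabla^jf\|\right),\\
\|\nabla^jF(f)\|&\le C(F,\|f\|_{L^\infty})\|\nabla^jf\| .
\end{align*}
As usual, the computations at order $s$ are justified by mollification. Put $Y=\|\nabla^s\sigma\|^2+\|\nabla^su\|^2$ and
\[
E_1=\int\left(e(\rho)|\nabla^s\sigma|^2+\rho|\nabla^su|^2\right),\quad
E_2=\sum_j\int\nabla^{s-1}u_j\cdot\nabla^{s-1}\partial_j\sigma,\quad E_3=\|\nabla^s\psi\|^2 .
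\]
If $\partial^s$ is any derivative of order $s$, then
\begin{align*}
(\partial_t+u\cdot\nabla)\partial^s\sigma+\rho\nabla\cdot\partial^su&=-[\partial^s,u]\cdot\nabla\sigma-[\partial^s,\rho]\nabla\cdot u,\\
(\partial_t+u\cdot\nabla+\alpha)\partial^su+e\nabla\partial^s\sigma&=\mu\nabla\partial^s\psi-[\partial^s,u]\cdot\nabla u-[\partial^s,e]\nabla\sigma .
\end{align*}
The commutators are bounded in $L^2$ by $C\eps Y^{1/2}$. We multiply the two equations by $e\,\partial^s\sigma$ and $\rho\,\partial^su$, add them and integrate. The coupling terms combine into $\rho e\,\nabla\cdot(\partial^s\sigma\,\partial^su)$. After an integration by parts, this term and the transport terms contribute $O(\eps Y)$, as does the time derivative of the weights. Hence
\[
E_1'+c\|\nabla^su\|^2\le C\|\nabla^{s+1}\psi\|^2+C\eps Y .
\]
For $E_2$ we write $e(\rho)\nabla\sigma=e(\rb)\nabla\sigma+\nabla(\sigma F(\sigma))$, with $F$ smooth and $F(0)=0$. We have
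\[
\|\nabla^s(\sigma F(\sigma))\|+\|\nabla^s(\sigma u)\|+\|\nabla^{s-1}(u\cdot\nabla u)\|\le C\eps\big(Y^{1/2}+\|\nabla^{s-1}u\|\big).
\]
Differentiating $E_2$, and integrating by parts in the term which contains $\sigma_t$, we find
\[
E_2'+c\|\nabla^s\sigma\|^2\le C\left(\|\nabla^su\|^2+\|\nabla^{s-1}u\|^2+\|\nabla^s\psi\|^2\right)+C\eps Y .
\]
Finally, the parabolic equation gives
\[
E_3'+2D\|\nabla^{s+1}\psi\|^2\le2a\|\nabla^s\sigma\|\|\nabla^s\psi\| .
\]
Let $E=E_1+\eta_1E_2+M_1E_3$, with $\eta_1$ small and $M_1$ large. For small $\eps$, Young's inequality yields
\[
E'+c\left(Y+\|\nabla^{s+1}\psi\|^2\right)\le C\left(\|\nabla^{s-1}u\|^2+\|\nabla^s\psi\|^2\right).
\]
We interpolate $\nabla^{s-1}u$ between $u$ and $\nabla^su$, and $\nabla^s\psi$ between $\Delta\psi$ and $\nabla^{s+1}\psi$. This gives
\begin{equation}\label{top}
E'+c\left(Y+\|\nabla^{s+1}\psi\|^2\right)\le C_0\left(\|u\|^2+\|\Delta\psi\|^2\right),
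\end{equation}
together with $c\|\nabla^sU\|^2-C\|u\|^2\le E\le C\|U\|_{H^s}^2$.

\subsection{The Complete Energy Estimate}
\begin{lemma}\label{lyap}
There are $\eps_1,\eta,M>0$ such that, if \eqref{small} holds with $\eps\le\eps_1$, the functional $\cL=M\cF+\cG+\eta E$ satisfies $c\|U\|_{H^s}^2\le\cL\le C\|U\|_{H^s}^2$ and
\begin{gather}
\cL'+c\left(\cD+\|\nabla^{s+1}\psi\|^2\right)\le-\int g'(\sigma)|\nabla\sigma|^2,\label{L1}\\
\cL'+c\cL\le C\|\sigma\|^2 .\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
Take $\eta=\mu D/(2aC_0)$. For any $\theta>0$, the right-hand side of \eqref{idG} is at most $\theta\|\nabla^su\|^2+C_\theta\|u\|^2$. So \eqref{idG} and \eqref{top} give
\[
(\cG+\eta E)'+c\left(Y+\|\Delta\psi\|^2+\|\nabla^{s+1}\psi\|^2\right)\le C\|u\|^2-\int g'(\sigma)|\nabla\sigma|^2 .
\]
For $M$ large, \eqref{idF} absorbs $C\|u\|^2$ and adds $c(\|u\|^2+\|\psi_t\|^2)$ on the left. The resulting terms control $\cD$. Indeed \eqref{rel} gives $\|w\|\le C(\|\Delta\psi\|+\|\psi_t\|)$ and
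\[
\|\Delta\sigma\|\le C(\|\Delta\psi\|+\|\Delta w\|)\le C\left(\|\Delta\psi\|+\|w\|+\|\nabla^s\psi\|+\|\nabla^s\sigma\|\right),
\]
and the intermediate derivatives follow by interpolation. This proves \eqref{L1}.

The upper bound for $\cL$ is clear. For the lower bound, $Q'(\rb)\ge0$ implies $G(\sigma)\ge-C|\sigma|^3$. Therefore
\[
\cF\ge c(\|u\|^2+\|w\|^2)-C\eps\|\sigma\|^2,\qquad
\cG+\eta E\ge c(\|\sigma\|^2+\|\nabla^sU\|^2)-C\|u\|^2,
\]
and it suffices to fix $M$ large and then $\eps_1$ small. Finally, \eqref{L2} follows from \eqref{L1}, \eqref{equiv} and $\|\nabla\sigma\|^2\le\|\sigma\|\cD^{1/2}$.
\end{proof}

\subsection{The Low Frequency Estimate}
We now assume (B) and estimate the right-hand side of \eqref{L1}. Set
\[
\nu=\frac np-\frac n2\in\Big[0,\frac n2\Big],\qquad \ell=\frac{2p}n\le k,\qquad
[f]_\nu=\sup_{r>0}\,r^{-\nu}\|\hat f\|_{L^2(|\xi|\le r)} .
\]
The H\"older and Hausdorff-Young inequalities give $[f]_\nu\le C\|f\|_{L^p}$.

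\begin{lemma}\label{low}
Assume (B). There are $A_0,C_1>0$ with the following property. Let $U_0\in H^s\cap L^p$, $0<A\le A_0$, and suppose that
\[
\|U(t)\|_{H^s}+[\sigma(t)]_\nu\le A\qquad\text{on }[0,T].
\]
Then, on $[0,T]$, estimate \eqref{main} holds, and
\begin{gather}
\|U(t)\|_{H^s}\le CA(1+t)^{-\nu/4},\label{dec}\\
\|U(t)\|_{H^s}+[\sigma(t)]_\nu\le C_1(\delta_0+A^2).\label{boot}
\end{gather}
If $p<2$, we also have, for $|\xi|\le r_0$,
\begin{equation}\label{point}
|\hat\sigma(\xi,t)-e^{\lambda(\xi)t}\hat\sigma_0(\xi)|\le C|\xi||\hat Z_0(\xi)|+CA^2|\xi|^{\nu-n/2}\min\{1,|\xi|t^{1/4}\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $A_0\le1$ so small that Lemma \ref{lyap} applies. Define a frequency $X(t)\ge0$ by
\[
\cD=A^2X^{4+2\nu}.
\]
By \eqref{equiv}, $X\le C$. We split the Fourier space at $|\xi|=X$, using $[\sigma]_\nu\le A$ below this frequency and $\|\Delta\sigma\|\le AX^{2+\nu}$ above it. This gives
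\begin{equation}\label{int1}
\big\||\xi|^\theta\hat\sigma\big\|\le2AX^{\nu+\theta},\qquad0\le\theta\le2 .
\end{equation}
(If $X=0$, then $\sigma=0$.) By the Sobolev inequality,
\begin{equation}\label{int2}
\|\sigma\|_{L^m}\le CAX^{n/p-n/m}\qquad\text{if }2\le m<\infty\text{ and }\frac n2-\frac nm\le2 .
\end{equation}

\emph{Step 1: the energy estimate.} Since $|\sigma|\le1$ and $\ell\le k$, condition (B) gives $g'(\sigma)\ge-C|\sigma|^\ell$. The exponent $m=2\ell+2$ is allowed in \eqref{int2}, because $\frac n2-\frac nm=\frac p{\ell+1}<2$. It satisfies $(\ell+1)(\frac np-\frac nm)=2+\nu$. Hence
\[
\int|\sigma|^\ell|\nabla\sigma|^2=-\frac1{\ell+1}\int|\sigma|^\ell\sigma\Delta\sigma
\le\|\sigma\|_{L^{2\ell+2}}^{\ell+1}\|\Delta\sigma\|\le CA^\ell\cD .
\]
For small $A_0$, \eqref{L1} becomes
\begin{equation}\label{L3}
\cL'+c\left(\cD+\|\nabla^{s+1}\psi\|^2\right)\le0,
\end{equation}
and \eqref{main} follows. If $p=2$, then $\nu=0$ and $[\sigma]_0=\|\sigma\|$, so the proof is complete. From now on $\nu>0$.

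\emph{Step 2: decay and the distribution of $X$.} Let $y=\cL/A^2$. By \eqref{equiv}, \eqref{int1} and $X\le C$, we have $y\le CX^{2\nu}\le C$. So \eqref{L3} gives
\[
y'\le-cX^{4+2\nu}\le-cy^{1+2/\nu}.
\]
Thus $y\le C(1+t)^{-\nu/2}$, which is \eqref{dec}, and $\int_t^TX^{4+2\nu}d\tau\le Ct^{-\nu/2}$. For $r>0$, Chebyshev's inequality on the times $\tau\ge r^{-4}$ yields
\[
|\{\tau\in[0,T]:X(\tau)>r\}|\le r^{-4}+Cr^{-4-2\nu}r^{2\nu}\le Cr^{-4}.
\]
Consequently $\int_{\{X>r\}}X^\kappa d\tau\le Cr^{\kappa-4}$ for $0\le\kappa\le3$. We choose $r^{-4}=\min\{t,|\xi|^{-4}\}$ and treat the sets $\{X\le r\}$ and $\{X>r\}$ separately. This gives
\begin{equation}\label{conv}
\int_0^te^{-c|\xi|^4(t-\tau)}X^\kappa\,d\tau\le C\min\{t,|\xi|^{-4}\}^{1-\kappa/4},\qquad0\le\kappa\le3 .
\end{equation}

\emph{Step 3: the nonlinear term.} Let $\beta=\max\{0,2+\nu-n/2\}\in[0,2]$. By (B), $|q|\le C|\sigma|^{k+1}$. We claim that $\|q\|_{L^1}\le CA^2X^\beta$.

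If $\ell\le1$, then $\nu+n/2=n/p\ge2$. So $2\nu\ge\beta$, and
\[
\|q\|_{L^1}\le C\|\sigma\|^2\le CA^2X^{2\nu}\le CA^2X^\beta .
\]
If $\ell>1$, then $n<4$. So $\beta=2+\nu-n/2$, and \eqref{int2} applies with $m=\ell+1$:
\[
\|q\|_{L^1}\le C\|\sigma\|_{L^{\ell+1}}^{\ell+1}\le CA^{\ell+1}X^{2+n/p-n}\le CA^2X^\beta .
\]
This proves the claim. For the other terms in \eqref{N}, \eqref{int1} gives
\[
\|u\|^2+\|\sigma\|\|w\|\le CA^2X^{2+2\nu},\qquad\|w\|\|\nabla\sigma\|\le CA^2X^{3+2\nu}.
\]
Since $\beta\le2$ and $X\le C$, we conclude that $|\hat N|\le CA^2(|\xi|X^\beta+X^{\beta+1})$.

\emph{Step 4: conclusion.} By \eqref{conv} with $\kappa=\beta$ and $\kappa=\beta+1$, the last term in Lemma \ref{green} is at most
\[
CA^2|\xi|^{\beta-2}\min\{1,|\xi|t^{1/4}\}^{3-\beta}.
\]
As $\beta-2\ge\nu-n/2$, $3-\beta\ge1$ and $|\xi|\le1$, this proves \eqref{point}. Because $\nu>0$, the $L^2$ norm of $|\xi|^{\nu-n/2}$ on $\{|\xi|\le r\}$ equals $Cr^\nu$. Hence, for $r\le r_0$,
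\[
r^{-\nu}\|\hat\sigma(t)\|_{L^2(|\xi|\le r)}\le C[Z_0]_\nu+CA^2\le C(\delta_0+A^2).
\]
For $r>r_0$ the left-hand side is at most $r_0^{-\nu}\|\sigma(t)\|\le C\delta_0$. Together with \eqref{main}, this proves \eqref{boot}.
\end{proof}

\subsection{Proof of the Global Existence Theorem}
\begin{proof}
In case (A), the right-hand side of \eqref{L1} is nonpositive as long as $\|U\|_{H^s}$ is small. This gives \eqref{main}, and the solution is global by continuation.

In case (B), we first check that $t\mapsto[\sigma(t)]_\nu$ is finite and continuous. On a compact interval of existence $[0,T]$, the function $N$ is bounded in $L^1$. So \eqref{fourier} gives $|\hat Z|+|\hat Z_t|\le C_T(|\hat Z_0|+1)$ for $|\xi|\le1$, where $C_T$ may depend on the solution. Since $\nu\le n/2$,
\[
[\sigma(t)-\sigma(t')]_\nu\le C_T|t-t'|+\|\sigma(t)-\sigma(t')\| .
\]
We may assume that $\delta_0>0$ and, enlarging $C_1$, that $\|U_0\|_{H^s}+[\sigma_0]_\nu\le C_1\delta_0$. Put $A=3C_1\delta_0$, and take $\delta$ so small that $A\le A_0$ and $A^2\le\delta_0$. As long as $\|U\|_{H^s}+[\sigma]_\nu\le A$, estimate \eqref{boot} improves this bound to $2A/3$. By continuity the solution is global, and Lemma \ref{low} holds for all $T$.

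It remains to prove the convergence. In both cases $\|\nabla U\|^4\le\|U\|^2\|\Delta U\|^2\le C\cD$ is integrable in time, and $|\frac d{dt}\|\nabla U\|^2|\le2\|\Delta U\|\|U_t\|\le C$. Hence $\|\nabla U(t)\|\to0$. By interpolation with \eqref{main},
\[
\|U(t)\|_{W^{1,\infty}}\le C\left(\|U(t)\|_{\dot H^{1/4}}+\|U(t)\|_{\dot H^{s-1/4}}\right)\to0 .\qedhere
\]
\end{proof}

\section{Asymptotic Behavior}
We first give the decay rate of the solutions just constructed. Then we show what happens when the hypotheses of Theorem \ref{global} fail.

\subsection{$H^s$ Estimates of the Solution}
\begin{theorem}\label{decay}
In case (B) of Theorem \ref{global},
\[
\|U(t)\|_{H^s}\le C\delta_0(1+t)^{-\frac n4\left(\frac1p-\frac12\right)} .
\]
If in addition $Q'(\rb)=0$, $p=1$ and $\int\sigma_0\ne0$, this rate is optimal:
\[
\liminf_{t\to\infty}\,t^{n/8}\|\sigma(t)\|>0 .
\]
\end{theorem}

\begin{proof}
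The upper bound is \eqref{dec} with $A=3C_1\delta_0$. Under the additional assumptions we have $\nu=n/2$ and $|\lambda(\xi)|\le C|\xi|^4$. Moreover $\hat Z_0$ is bounded and continuous, and $\hat\sigma_0(0)\ne0$. For $0<\theta\le1$, \eqref{point} gives
\[
\limsup_{t\to\infty}\ \sup_{|\xi|\le\theta t^{-1/4}}|\hat\sigma(\xi,t)-\hat\sigma_0(0)|\le C\theta .
\]
Fix $\theta$ with $C\theta<|\hat\sigma_0(0)|/2$. For large $t$ we then have $|\hat\sigma|\ge|\hat\sigma_0(0)|/2$ on the ball of radius $\theta t^{-1/4}$, and the lower bound follows from Plancherel's theorem.
\end{proof}

In particular, the rate $t^{-n/4}$ of \cite{DS} does not persist at the critical density. The exponent is halved, as in \cite{AKK} for the Keller-Segel system.

\subsection{Instability for $p>nk/2$}
\begin{theorem}\label{unstable}
Suppose that $Q'$ has a zero of finite order $k\ge1$ at $\rb$, and takes negative values in every neighborhood of $\rb$. Then there are $\eps_0>0$ and $f\in C_c^\infty(\R^n)$ such that, for all large $L$, the solution with data
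\begin{equation}\label{data}
\sigma_0(x)=L^{-2/k}f(x/L),\qquad u_0=0,\qquad\psi_0=\frac ab\sigma_0
\end{equation}
exists up to a time $T_L\le CL^4$ at which
\[
\|U(T_L)\|_{W^{1,\infty}}=\eps_0 .
\]
If $nk/2<p\le2$, these data tend to zero in $H^s\cap L^p$ as $L\to\infty$, and for large $L$ we also have $\max_{t\le T_L}\|\sigma(t)\|\ge c\eps_0$.
\end{theorem}

The hypothesis means that
\[
g(\sigma)=c_*\sigma^{k+1}+O(|\sigma|^{k+2}),\qquad c_*\ne0,\qquad c_*<0\text{ if $k$ is even}.
\]
Consider a solution with $\sigma_0\in C_c^\infty$ and $\int\sigma_0=0$, so that $V_0=\nabla(-\Delta)^{-1}\sigma_0\in L^2$. Let $\cP$ be the orthogonal projection of $L^2$ onto gradient fields, and set
\[
V(t)=V_0+\int_0^t\cP(\rho u)\,d\tau,\qquad R^2=\frac\alpha\rb\|V\|^2+\frac\mu a\|\psi\|^2 .
\]
Then $V$ is a gradient field and $\nabla\cdot V=-\sigma$. The boundedness of the Riesz transforms gives $\|\nabla V\|_{L^m}\le C_m\|\sigma\|_{L^m}$ for $2\le m<\infty$. The theorem rests on the following bound for the time during which a solution of negative energy can stay small.

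\begin{lemma}\label{escape}
Under the hypothesis of Theorem \ref{unstable}, there is $\eps_0\in(0,\eps_1]$ with the following property. If a solution as above satisfies $\cF(0)<0$ and \eqref{small} with $\eps\le\eps_0$, then
\[
T\le\frac{2R(0)^2}{|\cF(0)|}.
\]
\end{lemma}

\begin{proof}
Put
\[
H=-\cF,\qquad d=\Big(\alpha\int\rho|u|^2+\frac\mu a\|\psi_t\|^2\Big)^{1/2},\qquad\cI=\int|\sigma|^{k+3}.
\]
By \eqref{idF}, $H'=d^2$, so $H>0$. The Cauchy-Schwarz and triangle inequalities give
\begin{equation}\label{CS}
\alpha\|u\|\|V\|+\frac\mu a\|\psi\|\|\psi_t\|\le(1+C\eps)\,Rd,\qquad R(t)\le R(0)+(1+C\eps)\int_0^td(\tau)\,d\tau .
\end{equation}
Moreover $\cK\le-\int G(\sigma)\le C\eps\|\sigma\|^2\le C\eps(R^2+\cK)$ by \eqref{rel}. Hence, for small $\eps$,
\begin{equation}\label{Ksmall}
\cK\le C\eps R^2 .
\end{equation}

\emph{Step 1: the multiplier $V$.} For $J_0=\int u\cdot V$ we have
\[
J_0'=\int u\cdot\cP(\rho u)-\int(u\cdot\nabla u)\cdot V-\alpha\int u\cdot V-\int\pi\sigma .
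\]
The first term equals $\rb\|\cP u\|^2+\int u\cdot\cP(\sigma u)\ge-C\eps\cK$. The second is $O(\eps Rd)$. By \eqref{rel},
\[
\int\pi\sigma=\int\sigma g(\sigma)+\frac\mu a\left(b\|w\|^2+D\|\nabla\psi\|^2\right)+\frac\mu a\int\psi\psi_t ,
\]
and the middle term is at most $2\cK$. Now $\sigma g=(k+2)G+O(|\sigma|^{k+3})$ and $-\int G=H+\cK$. With \eqref{CS}, we obtain
\begin{equation}\label{J0}
J_0'+(1+C\eps)Rd\ge(k+2)H+(k-C\eps)\cK-C_2\cI .
\end{equation}
If $k$ is even, then $-G\ge c|\sigma|^{k+2}$, so $\cI\le C\eps(H+\cK)$. In this case we set $J=J_0$.

\emph{Step 2: the multiplier $\sigma V$.} Let $k$ be odd. Then $G$ changes sign, and we need another way to control $\cI=\int\sigma^{k+3}$. For $J_1=\int\sigma u\cdot V$ we have
\[
J_1'=\int\big(\sigma_tu-\sigma u\cdot\nabla u-\alpha\sigma u\big)\cdot V+\int\sigma u\cdot\cP(\rho u)-\int\sigma\nabla g(\sigma)\cdot V+\mu\int\sigma\nabla w\cdot V .
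\]
Since $\|\sigma_t\|_{L^\infty}\le C\eps$, the first two integrals are $O(\eps Rd+\eps\cK)$. Since $\sigma\nabla g=\nabla(\sigma g-G)$,
\[
\int\sigma\nabla g(\sigma)\cdot V=\int\sigma(\sigma g-G)=\frac{k+1}{k+2}\,c_*\cI+O(\eps\cI).
\]
For the last integral let $\mathbb T=\nabla\psi\otimes\nabla\psi-\frac12|\nabla\psi|^2I_n$, so that $\nabla\cdot\mathbb T=\Delta\psi\nabla\psi$. By \eqref{rel},
\[
a\sigma\nabla w=b\nabla\Big(\psi w-\frac{w^2}2\Big)-D\nabla\cdot\mathbb T+\psi_t\nabla\psi .
\]
Therefore
\[
a\int\sigma\nabla w\cdot V=b\int\sigma\Big(\psi w-\frac{w^2}2\Big)+D\int\mathbb T:\nabla V+\int\psi_t\nabla\psi\cdot V .
\]
The third term is $O(\eps Rd)$. The first one equals $\frac{b^2}a\int\psi^2w+O(\eps\|w\|^2)$, and
\[
b\int\psi^2w=-2D\int\psi|\nabla\psi|^2-\int\psi^2\psi_t=O(\eps\cK+\eps Rd).
\]
For the second term we use H\"older's inequality with $m=k+3$, together with $|\nabla\psi|\le C\eps$:
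\[
\Big|\int\mathbb T:\nabla V\Big|\le C\|\sigma\|_{L^m}\big\||\nabla\psi|^2\big\|_{L^{m'}}\le C\eps^{2/m}\cI^{1/m}\cK^{1/m'}\le C\eps^{2/m}(\cI+\cK).
\]
Altogether,
\begin{equation}\label{J1}
J_1'=-\frac{k+1}{k+2}\,c_*\cI+O\big(\eps^{2/(k+3)}(\cI+\cK+Rd)\big).
\end{equation}
In this case we set $J=J_0-\frac{(k+2)(C_2+1)}{(k+1)c_*}J_1$.

\emph{Step 3: an integral inequality.} Fix $\theta=1/20$. In both cases $|J|\le C\cK^{1/2}R$. By \eqref{CS}--\eqref{J1} and $k\ge1$, we can choose $\eps_0$ so small that
\[
J'+(1+\theta)Rd\ge(3-\theta)H,\qquad|J|\le\frac\theta2R^2,
\]
and
\[
R(t)\le S(t):=R(0)+(1+\theta)\int_0^td(\tau)\,d\tau .
\]
It follows that $(J+S^2/2)'\ge(3-\theta)H$ and $0\le J+S^2/2\le(1+\theta)S^2/2$. Also,
\[
H(t)\ge(1+\theta)^{-2}\Big(H(0)+\int_0^t(S')^2\Big).
\]
Since $2(3-\theta)(1+\theta)^{-3}>5$, an integration gives
\begin{equation}\label{ineq}
S(t)^2\ge5\int_0^t\Big(H(0)+\int_0^\tau(S')^2\Big)d\tau,\qquad0\le t\le T .
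\end{equation}

\emph{Step 4: the bound on $T$.} Let $\chi(t)=(T-t)^5$, so that $(\chi')^2/\chi''=\frac54\chi$. We multiply \eqref{ineq} by $\chi''$ and integrate by parts twice:
\[
\int_0^T\chi''S^2\ge5T^5H(0)+5\int_0^T\chi\,(S')^2 .
\]
On the other hand, by Young's inequality,
\[
\int_0^T\chi''S^2=5T^4S(0)^2-2\int_0^T\chi'SS'\le5T^4S(0)^2+\frac12\int_0^T\chi''S^2+\frac52\int_0^T\chi\,(S')^2 .
\]
Comparing the two estimates, we get $5T^5H(0)\le10T^4R(0)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
Let $0\le h\in C_c^\infty$, $h\not\equiv0$, and put $f_1(x)=h(x)-2^{-n}h((x-x_0)/2)$, with $x_0$ chosen so that the two supports are disjoint. Then $\int f_1=0$ and $\int f_1^{k+2}>0$. Since $k$ is odd or $c_*<0$, a large multiple $f$ of $f_1$, of suitable sign, satisfies
\[
e_0:=\frac{a\mu D}{2b^2}\|\nabla f\|^2+\frac{c_*}{k+2}\int f^{k+2}<0 .
\]
For the data \eqref{data} we have $w(0)=0$ and
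\[
\cF(0)=L^{n-2-4/k}\big(e_0+O(L^{-2/k})\big),\qquad R(0)^2\le CL^{n+2-4/k}.
\]
For large $L$ the initial $W^{1,\infty}$ norm is less than $\eps_0$. As long as $\|U\|_{W^{1,\infty}}\le\eps_0$, \eqref{L2} gives $\cL'\le C\cL$, so the solution can be continued. By Lemma \ref{escape}, this norm must reach $\eps_0$ at a first time $T_L\le CL^4$.

If $nk/2<p\le2$, then $\|U_0\|_{H^s}+\|U_0\|_{L^p}\le CL^{n/p-2/k}\to0$. Finally, \eqref{L2} gives
\[
\eps_0^2\le C\cL(T_L)\le C\|U_0\|_{H^s}^2+C\max_{t\le T_L}\|\sigma(t)\|^2,
\]
which proves the last assertion.
\end{proof}

\begin{defn}
The constant state is \emph{stable under perturbations in $H^s\cap L^p$} if, for every $\eps>0$, all data $U_0$ sufficiently small in $H^s\cap L^p$ give global solutions with $\sup_{t\ge0}\|U(t)\|_{H^s}\le\eps$.
\end{defn}

\begin{cor}
Let $n\ge1$ and $p\in[1,2]$, and let $Q'$ have a zero of order $k\in\{1,2,\dots,\infty\}$ at $\rb$. The constant state is stable under perturbations in $H^s\cap L^p$ if and only if $p\le nk/2$ or $Q'\ge0$ near $\rb$.
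\end{cor}

\begin{proof}
If $Q'\ge0$ near $\rb$, case (A) of Theorem \ref{global} gives stability in $H^s$, hence in every $H^s\cap L^p$. If $p\le nk/2$, case (B) applies, with $k$ replaced by $4$ when it is infinite. In all the remaining cases Theorem \ref{unstable} gives instability.
\end{proof}

\end{document}
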